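# Proof-relevant π-calculus: completeness and coherence of causal equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perera and Cheney proved a diamond lemma for the π-calculus: the residuals of concurrent transitions reach states that differ only by a *braiding*, or reordering of binders. They left its converse open. We prove that two traces are causally equivalent exactly when they remain cofinal on being replayed in every slice of the initial process. This holds for every notion of cofinality between braiding and agreement on deadlock, and it characterises the concurrency relation.

If the traces must be kept intact and only the continuations of prefixes may vary, completeness fails, and we determine exactly how. The only additional identifications exchange prefixes that carry identical messages, and there are three additional forms of diamond. We also extend the diamond lemma to all dimensions, represent causal equivalence by an event structure, and prove coherence of its derivations. The results cover unguarded choice, replication, match and mismatch.

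## 1 Introduction

A diamond lemma says that concurrent transitions $t\smile t'$ can be performed in either order. Each has a *residual* after the other, written $t'/t$ and $t/t'$, and the residuals are *cofinal*: they reach essentially the same state. Transposing such pairs generates *causal equivalence* $\simeq$ on traces [Lévy 1980; Boudol and Castellani 1989].

Perera and Cheney [2017] developed this theory for the ordinary π-calculus, taking transitions to be derivations. Their main theorem states that the targets of $t'/t$ and $t/t'$ are equal, or differ by transposing two names in the context, or differ by transposing two adjacent restrictions. This shows that $\smile$ is sound. They leave open whether it is complete, and even how completeness should be stated. They suggest a comparison with event structures as another possible justification, and they do not treat the cube property.

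Converses are known for calculi whose states record their history [Danos and Krivine 2004; Cristescu et al. 2013; Aubert et al. 2026]. In the ordinary calculus the naive converse is false, since both complete traces of $\bar a\langle c\rangle.\bar b\langle c\rangle.\mathbf 0+\bar b\langle c\rangle.\bar a\langle c\rangle.\mathbf 0$ end in $\mathbf 0$. Such a coincidence disappears when the process is changed slightly. We therefore ask which traces remain cofinal as the process varies, and we give exact answers for two kinds of variation.

The first is *slicing*: remove parts of the process and replay what remains of each trace. Two traces are cofinal in every slice if and only if they are causally equivalent (Theorem 4). Consequently, distinct coinitial transitions are concurrent if and only if they have continuations, of any length, that are cofinal in this sense.

The second is *decoration*: add arbitrary processes to the continuations of prefixes, leaving both traces intact. Here completeness is false. Two traces have matching targets and actions in every decoration if and only if they differ by a permutation of prefixes carrying identical messages, together with a reordering of steps (Theorem 5). For single steps this gives a classification of all the diamonds that survive decoration (Theorem 6).

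Both answers rest on a formula for the target of an arbitrary trace. The formula also gives the diamond lemma in every dimension (Theorem 1), an event structure representation (Theorem 2), and coherence of braidings and of derivations of $\simeq$ (Theorem 3). Unlike those of Perera and Cheney, our proofs are not mechanised.

In §2 we present the calculus and the formula. Concurrency and cofinality are treated in §3, causal equivalence in §4 and completeness in §5. We compare with other work in §6 and conclude in §7.

## 2 Synchronous π-calculus

We use Perera and Cheney's calculus, extended with tests $\varphi$ of the form $x=y$ or $x\ne y$:
$$P,Q ::= \mathbf 0 \;\big|\; x(z).P \;\big|\; \bar x\langle y\rangle.P \;\big|\; P+Q \;\big|\; (P\mid Q) \;\big|\; \nu y\,P \;\big|\; {!P} \;\big|\; [\varphi]P .$$
Their development uses closure of transitions under arbitrary renamings, which fails for mismatch. We will not need that property.

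We write $\Gamma\vdash P$ when $\Gamma$ is a list of distinct names containing the free names of $P$. Up to bijective renaming this is a de Bruijn term, with the last name of $\Gamma$ as index $0$.

### 2.1 Labelled transition semantics

Actions are inputs $x(z)$, free outputs $\bar x\langle y\rangle$, bound outputs $\bar x(y)$, and $\tau$. Actions other than $\tau$ are *visible*. An input or bound output appends its bound name, chosen fresh, to the context. A *transition* is a derivation using the following late rules and their symmetric variants.

$$x(z).P\xrightarrow{x(z)}P\qquad \bar x\langle y\rangle.P\xrightarrow{\bar x\langle y\rangle}P\qquad \frac{P\xrightarrow{a}R}{P+Q\xrightarrow{a}R}\qquad \frac{P\xrightarrow{a}R}{P\mid Q\xrightarrow{a}R\mid Q}$$

$$\frac{P\xrightarrow{x(z)}R\quad Q\xrightarrow{\bar x\langle y\rangle}S}{P\mid Q\xrightarrow{\tau}R\{y/z\}\mid S}\qquad \frac{P\xrightarrow{x(y)}R\quad Q\xrightarrow{\bar x(y)}S}{P\mid Q\xrightarrow{\tau}\nu y(R\mid S)}\qquad \frac{P\mid{!P}\xrightarrow{a}R}{!P\xrightarrow{a}R}$$

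$$\frac{P\xrightarrow{\bar x\langle y\rangle}R\quad x\ne y}{\nu y\,P\xrightarrow{\bar x(y)}R}\qquad \frac{P\xrightarrow{a}R\quad y\text{ not in }a}{\nu y\,P\xrightarrow{a}\nu y\,R}\qquad \frac{P\xrightarrow{a}R\quad\varphi\text{ holds}}{[\varphi]P\xrightarrow{a}R}$$

A *trace* $\mathbf t$ is a finite sequence of composable transitions, with target $\mathsf{tgt}(\mathbf t)$. Traces with the same source are *coinitial*.

### 2.2 Transitions as redexes

The *tree* of a process is its syntax tree, except that a node $!Q$ has two children, $Q$ and $!Q$. It may be infinite. We give its binders pairwise distinct names outside the context.

A *fork* is a node labelled $\mid$ or $!$, and a *prefix* is an input or output node. We write $p\wedge q$ for the lowest common ancestor of two nodes, so that $p\wedge p=p$. A prefix is *unguarded* if no other prefix lies above it. Its channel is $\mathsf{sub}(p)$, and the name it sends or binds is $\mathsf{obj}(p)$. The letters $i,j$ denote inputs, and $o$ denotes an output, when they refer to prefixes.

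**Definition 1 (Event, redex).** An *event* is a set $\{p\}$ consisting of one prefix, or a set $\{i,o\}$ such that $i\wedge o$ is a fork. It is a *redex* of $\Gamma\vdash P$ if its members are unguarded, all tests above them hold, and $\mathsf{sub}(p)\in\Gamma$ or $\mathsf{sub}(i)=\mathsf{sub}(o)$ respectively.

**Lemma 1.** *Sending a transition to the set of prefixes used by its axioms is a bijection from the transitions of $\Gamma\vdash P$ to its redexes. The target for a redex $e$ is obtained as follows.*

- *(a) On the paths from the root to the members of $e$, turn each $!$ into $\mid$, delete each test, and delete each $+$ together with its other branch. Delete the members of $e$, keeping their continuations.*
- *(b) If $e=\{p\}$ and $\mathsf{obj}(p)\notin\Gamma$, append $\mathsf{obj}(p)$ to $\Gamma$. If $p$ is an output, also delete the restriction binding this name.*
- *(c) If $e=\{i,o\}$, substitute $y=\mathsf{obj}(o)$ for $\mathsf{obj}(i)$. If $y$ is bound by a restriction below $i\wedge o$, move that restriction to immediately above $i\wedge o$.*

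*Proof.* A derivation follows the paths from the root to its axioms and cannot pass through a prefix. It branches only when it synchronises an input with an output at a fork. Since $\tau$ cannot synchronise, its axioms form an event.

Now build a derivation upwards from an unguarded prefix. There is exactly one way to propagate its action through a choice, a fork or a true test, and none through a false test. At $\nu y$, no rule applies if $y$ is the channel. Otherwise exactly one applies: extrusion if the action is a free output of $y$, and propagation in every other case. Thus a single prefix gives a transition exactly when it is a redex, and that transition is unique.

If $i$ and $o$ have the same channel, its binder, if any, lies above both. Both actions therefore reach $i\wedge o$, provided the intervening tests hold. Exactly one synchronisation rule applies there, according to whether the output has become bound. In the bound case the input variable is renamed to $y$. The resulting $\tau$ propagates uniquely, subject to the remaining tests. Reading off the targets of these rules gives (a)–(c). ∎

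These operations never rename a surviving binder. The prefixes and names of every reachable state can therefore be regarded as prefixes and names of the initial tree.

### 2.3 Events and runs

Fix $\Gamma\vdash P$ with tree $T$. A name is *restricted* if it is bound by a restriction in $T$. Events $e,f$ of $T$ are *compatible* if they are disjoint and $p\wedge q$ is not a choice for any $p\in e$ and $q\in f$.

Let $X$ be a finite set of pairwise compatible events, and let $\mathsf{pre}(X)$ be their union. Define $\mathsf{val}_X$ to be the least partial function on names satisfying
$$\begin{aligned}
\mathsf{val}_X(x)&=x &&\text{if } x\in\Gamma \text{ or } x \text{ is restricted},\\
\mathsf{val}_X(\mathsf{obj}\,i)&=\mathsf{obj}\,i&&\text{if }\{i\}\in X,\\
\mathsf{val}_X(\mathsf{obj}\,i)&=\mathsf{val}_X(\mathsf{obj}\,o)&&\text{if }\{i,o\}\in X.
\end{aligned}$$
A name is *public* in $X$ if it belongs to $\Gamma$ or equals $\mathsf{val}_X(\mathsf{obj}\,p)$ for some $\{p\}\in X$.

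**Definition 2 (Run, configuration).** The set $X$ *enables* $e$ if the following hold, with all the values mentioned being defined.

1. Every prefix above a member of $e$ belongs to $\mathsf{pre}(X)$.
2. Every test above a member of $e$ holds of the values of its names.
3. If $e=\{p\}$, the value of $\mathsf{sub}(p)$ is public in $X$. If $e=\{i,o\}$, the two channels have the same value.

A *run* is a finite sequence of pairwise compatible events, each enabled by the set of its predecessors. A *configuration* is the set of events of a run.

Enlarging $X$ preserves existing values and public names. Hence **enabling is monotone** in $X$, and we have an event structure in the general sense of Winskel [1987]. In a configuration $C$, the channel and object of every member of $\mathsf{pre}(C)$ have values, by induction along a run.

We also need to locate the restrictions. Let $y$ be restricted at node $r$ and not public in $C$. Its *home* is the lowest common ancestor of $r$ and all inputs $i\in\mathsf{pre}(C)$ with $\mathsf{val}_C(\mathsf{obj}\,i)=y$. The *block* of a fork consists of the names whose home is that fork. The *outer block* consists of the public names outside $\Gamma$. Blocks depend only on $C$. A run of $C$ orders each block by the times at which its members entered it.

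**Lemma 2 (Target of a trace).** *Taking successive redexes is a bijection from traces of $P$ to runs. The target of a run with configuration $C$ is obtained from $\Gamma\vdash T$ as follows.*

1. *Perform operation (a) of Lemma 1 for all of $\mathsf{pre}(C)$.*
2. *Replace each name that has a value by that value.*
3. *Delete the restrictions of all names belonging to blocks. Append the outer block to $\Gamma$, in order. Immediately above each fork insert restrictions for its block, with the earliest outermost.*

*Proof.* We use induction on the length, showing also that every home is the original restriction node or a fork. The empty case is immediate. Suppose the description holds for $C$.

A prefix $p$ is present and unguarded in the target exactly when $p\notin\mathsf{pre}(C)$, all prefixes above it are in $\mathsf{pre}(C)$, and $p\wedge q$ is not a choice for any $q\in\mathsf{pre}(C)$. Surviving prefixes have the same lowest common ancestors as in $T$. Tests deleted from their paths held when they were deleted, and still hold. The context consists of the public names. So the redexes of the target are exactly the events enabled by $C$ and compatible with all its members.

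Apply Lemma 1 to such an event. Operation (a) extends step 1, the substitution in (c) extends step 2, and (b) makes the required change to the outer block.

It remains to consider a synchronisation $\{i,o\}$ sending a non-public name $y$ with home $h$. Since $o$ is in the scope of $y$, it lies below $h$. If $i$ also lies below $h$, the restriction is above $i\wedge o$, and neither it nor the home moves. Otherwise $i\wedge o=i\wedge h$ is a fork above the restriction. This fork is the new home of $y$, and (c) makes $y$ the innermost member of its block. ∎

We write $\mathsf{ev}(\mathbf t)$ for the configuration of a trace $\mathbf t$.

## 3 Concurrency, residuals and cofinality

### 3.1 Concurrent transitions

Perera and Cheney's inductive rules for $t\smile t'$ can be grouped by the form of the common source.

- For a parallel composition, on each side where both transitions act, their premises must be concurrent.
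- For a choice, both must take the same branch, with concurrent premises.
- For a restriction or a replication, the premises must be concurrent. We treat tests in the same way.
- For a prefix there is no rule.

**Lemma 3.** *Coinitial transitions with redexes $e,e'$ are concurrent if and only if $e$ and $e'$ are compatible.*

*Proof.* Unguarded prefixes do not lie above one another. Compatibility therefore says that $p\wedge q$ is a fork for all $p\in e$ and $q\in e'$. We compare this condition with $\smile$ by induction on the first derivation.

At a prefix both conditions fail. At a choice both fail if the branches differ, and otherwise both reduce to the premises. At a parallel composition, prefixes on opposite sides meet at a fork, so only pairs on the same side need to be considered. The remaining cases reduce directly to the premises. ∎

If $t\smile t'$, then $e\,e'$ is a run by monotonicity. The *residual* $t'/t$ is the transition from $\mathsf{tgt}(t)$ with redex $e'$. This agrees with Perera and Cheney's definition: their equations keep the paths to the prefixes of $t'$, and these paths determine the transition by Lemma 1.

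### 3.2 Braidings

**Definition 3 (Braiding).** Let $\Gamma$ be the initial context. A *braiding* from $\Gamma,\Delta\vdash R$ to $\Gamma,\Delta'\vdash R'$ is a bijection $\gamma$ between their names, both free and bound, such that:

- $\gamma$ fixes $\Gamma$ pointwise;
- $\gamma\Delta$ is a rearrangement of $\Delta'$;
- the trees $\gamma R$ and $R'$ differ only in the order of consecutive restrictions.

Traces are *cofinal* if there is a braiding between their targets.

Perera and Cheney's *free braids* transpose adjacent context entries, and their *bound braids* transpose adjacent restrictions.

A braiding preserves the shape of the tree and its redexes. A transition $t$ from $R$ therefore has a counterpart $t/\gamma$ from $R'$, using the prefixes at the same positions. Lemma 1 performs corresponding operations on the two sides. So the restriction of $\gamma$ to the surviving names is a braiding $\gamma/t$ between the new targets. Iteration defines $\mathbf t/\gamma$ and $\gamma/\mathbf t$ for traces. These are Perera and Cheney's transport operations, expressed with names.

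### 3.3 Cofinality in every dimension

**Theorem 1 (Cofinality).**

1. *If coinitial traces satisfy $\mathsf{ev}(\mathbf t)=\mathsf{ev}(\mathbf u)$, then the identity on names is a braiding $\gamma_{\mathbf t,\mathbf u}$ from $\mathsf{tgt}(\mathbf t)$ to $\mathsf{tgt}(\mathbf u)$.*
2. *Pairwise concurrent transitions $t_1,\dots,t_n$ can be performed in any order by taking iterated residuals. If a subset is performed in two orders, the resulting traces have the same events, and the residuals of each remaining $t_k$ correspond under the braiding of part 1.*

*Proof.* By Lemma 2, the targets in part 1 differ only in the order within blocks.

In part 2, the redexes are pairwise compatible and enabled by $\varnothing$. Every arrangement of every subset is therefore a run. After such a run the remaining events are still compatible redexes, so their transitions are concurrent by Lemma 3. By induction they are the iterated residuals. Finally, $\gamma_{\mathbf t,\mathbf u}$ matches each surviving prefix of $T$ with itself. ∎

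For $n=2$, write $\gamma_{t,t'}$ for this braiding. The two targets can differ only if the events put different names into the same block. The outer block gives a free braid, and the block of a fork gives a bound braid. This recovers Perera and Cheney's theorem. For $n=3$ we obtain the cube law
$$\big((t_3/t_1)/(t_2/t_1)\big)/\gamma_{t_1,t_2}=(t_3/t_2)/(t_1/t_2).$$

## 4 Causal equivalence

Causal equivalence is the equivalence relation generated by the *transpositions*
$$\mathbf s\cdot t\cdot(t'/t)\cdot\mathbf r\;\simeq\;\mathbf s\cdot t'\cdot(t/t')\cdot(\mathbf r/\gamma_{t,t'})\qquad(t\smile t').$$
Such a step carries the braiding $\gamma_{t,t'}/\mathbf r$. A derivation $\alpha:\mathbf t\simeq\mathbf u$ is a sequence of transpositions, and $\gamma_\alpha$ is the composite of their braidings.

**Lemma 4.** *Two traces differ by a transposition exactly when their runs differ by swapping two adjacent events. The braiding of a transposition is the identity on names.*

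*Proof.* The braiding $\gamma_{t,t'}$ is the identity on names and matches each prefix with itself. Hence $\mathbf r/\gamma_{t,t'}$ has the same redexes as $\mathbf r$, and $\gamma_{t,t'}/\mathbf r$ is again the identity on names.

Conversely, suppose two runs differ by swapping $e$ and $e'$. Both are redexes after the common initial segment, and they are compatible. Their transitions are concurrent by Lemma 3, and transposing them produces the required swap. ∎

### 4.1 Representation by events

Order the equivalence classes of traces of $P$ by putting $[\mathbf t]\le[\mathbf u]$ when $\mathbf t\cdot\mathbf s\simeq\mathbf u$ for some $\mathbf s$.

**Theorem 2 (Representation).** *The map $\mathsf{ev}$ is an order isomorphism from these classes to the configurations of $P$ under inclusion. In particular, $\mathbf t\simeq\mathbf u$ if and only if $\mathsf{ev}(\mathbf t)=\mathsf{ev}(\mathbf u)$.*

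*Proof.* Transpositions preserve $\mathsf{ev}$. Conversely, take distinct runs $w,w'$ of one configuration, and let $e$ be the event of $w'$ at the first position where they differ. Their common initial segment enables $e$, which occurs later in $w$. By monotonicity, each swap moving $e$ leftwards to that position yields a run. Repeating this turns $w$ into $w'$, and Lemma 4 applies.

Every configuration arises from a trace by Lemma 2, and $\mathsf{ev}$ preserves order. If $\mathsf{ev}(\mathbf t)\subseteq\mathsf{ev}(\mathbf u)$, extend the run of $\mathbf t$ by the missing events, in their order in $\mathbf u$. By monotonicity this is a run, and its trace is equivalent to $\mathbf u$. ∎

**Example 1 (Parallel extrusion).** In $\nu y(\bar a\langle y\rangle.\mathbf 0\mid\bar b\langle y\rangle.\mathbf 0\mid\bar y\langle c\rangle.\mathbf 0)$, either of the first two outputs enables the third. The complete runs are the four orderings that do not begin with the third output. They form one equivalence class, but they are not the linear extensions of any partial order. This is the disjunctive causality identified by Crafa et al. [2012], and it is why we use general event structures. ■

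### 4.2 Coherence

The *permutohedron* of a configuration $C$ is the polytope whose vertices are the orderings of $C$. In an ordering $w$, call the place between positions $k$ and $k+1$ *gap $k$*. For a set $S$ of gaps, the face $F(w,S)$ has as vertices the orderings reachable from $w$ by swaps at gaps in $S$. Its dimension is $|S|$, and every face has this form.

Let $K(C)$ be the complex of those faces all of whose vertices are runs. By Lemma 4, its edge paths are the derivations of causal equivalence between traces with configuration $C$.

**Theorem 3 (Coherence).** *Every derivation $\alpha:\mathbf t\simeq\mathbf u$ has the same braiding, namely $\gamma_\alpha=\gamma_{\mathbf t,\mathbf u}$. Moreover, $K(C)$ is contractible for every configuration $C$.*

*Proof.* The first claim follows from Lemma 4. For the second we collapse $K(C)$ to a fixed run $w_0$.

Count inversions relative to $w_0$, and call a gap a *descent* if its two events are inverted. Each face has a unique vertex $w$ with the most inversions, its *leading vertex*. The faces led by $w$ are the $F(w,S)$ with $S$ a set of descents of $w$. Cut $w$ into segments at the gaps outside $S$. By monotonicity, $F(w,S)$ belongs to $K(C)$ exactly when every event is enabled by the events preceding its segment.

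Let $w\ne w_0$ be a run, and let $m$ be the first position where they differ. The event $e$ at position $m$ in $w_0$ occurs at a position $k>m$ in $w$. Gap $k-1$ is a descent of $w$, whereas gaps $m-1$ and $k$, if they exist, are not.

Let $S$ be a set of descents omitting $k-1$. Then $e$ is alone in its segment. Adding $k-1$ joins it to the preceding segment, which starts at a position at least $m$. The first $m-1$ events already enable $e$, so
$$F(w,S)\in K(C)\iff F(w,S\cup\{k-1\})\in K(C).$$
This pairs off the faces of $K(C)$ led by $w$.

Remove these pairs, taking $w$ in decreasing order of inversion number and, for each $w$, taking $S$ in decreasing order of size. When $F(w,S)$ is reached, every face properly containing it has been removed, except its partner. Each removal is therefore an elementary collapse, and only $w_0$ remains. ∎

The two-dimensional faces are squares and hexagons. Thus any two derivations of $\mathbf t\simeq\mathbf u$ are related by three kinds of move: inserting or cancelling a repeated transposition, commuting disjoint transpositions, and applying the hexagon for three pairwise concurrent transitions.

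## 5 Completeness

### 5.1 Cofinality in every slice

**Definition 4 (Slice, replay).** A *slice* of $P$ is obtained by replacing finitely many subtrees of $T$ by $\mathbf 0$ and turning every $!$ above them into $\mid$. To *replay* a trace $\mathbf t$ in a slice, repeatedly perform the earliest event of $\mathbf t$ that is currently a redex, stopping when there is none.

Thus a slice may unfold a replication and remove part of one copy. A replay may postpone a step, which is needed when an extruder has been removed, as can happen in Example 1.

The configurations of a slice are the configurations of $P$ that use only surviving prefixes.

**Lemma 5.** *The events of the replay of $\mathbf t$ form the greatest configuration of the slice contained in $\mathsf{ev}(\mathbf t)$.*

*Proof.* Let $A$ be the configuration of the replay, and let $B\subseteq\mathsf{ev}(\mathbf t)$ be a configuration of the slice. If $B\not\subseteq A$, the first event outside $A$ in a run of $B$ is enabled by $A$. It is compatible with the members of $A$, since all belong to $\mathsf{ev}(\mathbf t)$. The replay would therefore not have stopped. ∎

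Call a process *stuck* if it has no transitions.

**Theorem 4 (Completeness).** *For coinitial traces $\mathbf t,\mathbf u$ the following are equivalent.*

1. *$\mathbf t\simeq\mathbf u$.*
2. *In every slice, the replays of $\mathbf t$ and $\mathbf u$ are cofinal.*
3. *In every slice, the replay of $\mathbf t$ ends in a stuck process if and only if the replay of $\mathbf u$ does.*

*Proof.* If (1) holds, the replays have the same events by Theorem 2 and Lemma 5. Theorem 1 then gives (2). Braidings preserve transitions, so (2) implies (3).

Suppose (1) fails, so that $C=\mathsf{ev}(\mathbf t)$ and $D=\mathsf{ev}(\mathbf u)$ differ. Let $A$ be a maximal configuration contained in $C\cap D$. At least one of $C,D$ differs from $A$, and the first event outside $A$ in its run is enabled by $A$.

Among the events of $(C\cup D)\setminus A$ enabled by $A$, choose $e$ with the fewest prefixes. By symmetry assume $e\in C$. Then $A\cup\{e\}$ is a configuration, so $e\notin D$ by maximality of $A$.

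The finite set $G=\mathsf{pre}(A)\cup e$ contains every prefix above one of its members. Replace by $\mathbf 0$ each maximal subtree containing no member of $G$. This gives a slice whose prefixes are exactly $G$.

By Lemma 5, the replay of $\mathbf t$ has configuration $A\cup\{e\}$. It consumes every prefix, so its target is stuck.

The replay of $\mathbf u$ contains $A$. If it contained more, its first event $f$ outside $A$ would be enabled by $A$. This event is disjoint from $\mathsf{pre}(A)$, so $f\subseteq e$. Since $f\in D$ and $e\notin D$, the inclusion would be proper, contradicting the choice of $e$. The replay of $\mathbf u$ therefore has configuration $A$, and its target has the redex $e$. So (3) fails. ∎

Consequently $\simeq$ is the greatest relation on coinitial traces that is preserved by replay and implies cofinality. It remains the greatest if cofinality is weakened to any relation that contains braiding and respects being stuck. The same holds for the concurrency relation, in the following sense.

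**Corollary 1 (Converse of the diamond lemma).** *Distinct coinitial transitions $t,t'$ are concurrent if and only if there are traces $\mathbf r,\mathbf r'$ such that $t\cdot\mathbf r$ and $t'\cdot\mathbf r'$ are cofinal on replay in every slice. If $\mathbf r,\mathbf r'$ are single transitions, they must be $t'/t$ and $t/t'$.*

*Proof.* For concurrent transitions take the residuals. Conversely, Theorems 4 and 2 show that the two extended traces have the same configuration. It contains the distinct redexes $e,e'$ of $t,t'$, so these are compatible and Lemma 3 applies. If the configuration has two events, its runs must be $e\,e'$ and $e'e$. ∎

### 5.2 Cofinality in every decoration

Replay can discard steps. We now ask what can be detected when both traces must be performed in full.

**Definition 5 (Decoration).** A *decoration* of $\Gamma\vdash P$ extends $\Gamma$ by fresh names and replaces the continuation $Q$ of each prefix occurrence in $P$ by $Q\mid M$. The process $M$ may depend on the occurrence and use any names in scope. Replications are not unfolded.

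The runs of $P$ are exactly the runs of a decoration that use only the original prefixes. So every trace of $P$ determines a trace of each decoration.

In this subsection and the next, we identify the actions $\bar x(y)$ and $\bar x\langle y\rangle$ when comparing traces, because transposition can change which output extrudes a name.

**Definition 6 (Uniform cofinality).** Coinitial traces are *uniformly cofinal* if, in every decoration, some braiding between their targets maps the multiset of visible actions of the first to that of the second.

The *message* of $p\in\mathsf{pre}(C)$ is
$$m_C(p)=\big(\mathsf{val}_C(\mathsf{sub}\,p),\ \mathsf{val}_C(\mathsf{obj}\,p)\big).$$
The two members of a synchronisation have the same message. The action of $\{p\}$ is the input or output of $m_C(p)$.

An *exchange* of $C$ is a permutation $\theta$ of $\mathsf{pre}(C)$ that preserves messages and maps inputs to inputs and outputs to outputs. We write $\theta C=\{\theta(e):e\in C\}$.

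**Theorem 5 (Uniformly cofinal traces).** *Coinitial traces with configurations $C,D$ are uniformly cofinal if and only if $D=\theta C$ for some exchange $\theta$ of $C$.*

*Proof.* Suppose $D=\theta C$. This condition is unchanged by decoration, so it suffices to find a suitable braiding for $P$ itself. Define $\beta(\mathsf{obj}\,i)=\mathsf{obj}(\theta i)$ whenever $\{i\}\in C$. Let $\beta$ fix $\Gamma$, the restricted names, and the names bound by inputs outside $\mathsf{pre}(C)$.

We prove $\mathsf{val}_D=\beta\circ\mathsf{val}_C$ by induction along a run of $D$. Only names bound by inputs $j\in\mathsf{pre}(D)$ need attention.

- If $\{j\}\in D$, then $j=\theta i$ with $\{i\}\in C$. Preservation of messages gives $\mathsf{val}_C(\mathsf{obj}\,j)=\mathsf{obj}\,i$, whose image under $\beta$ is $\mathsf{obj}\,j=\mathsf{val}_D(\mathsf{obj}\,j)$.
- If $\{j,o\}\in D$, this event is the image of a synchronisation in $C$, so $m_C(j)=m_C(o)$. The name $\mathsf{obj}\,o$ is in $\Gamma$, is restricted, or is bound by an input performed earlier. Hence
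$$\mathsf{val}_D(\mathsf{obj}\,j)=\mathsf{val}_D(\mathsf{obj}\,o)=\beta\,\mathsf{val}_C(\mathsf{obj}\,o)=\beta\,\mathsf{val}_C(\mathsf{obj}\,j).$$

It follows that $m_D(\theta p)=\beta\,m_C(p)$. So $\beta$ matches the visible actions and maps the public names of $C$ bijectively to those of $D$. Each restricted name is received by the same inputs in both configurations, so homes coincide. By Lemma 2, $\beta$ is a braiding between the targets.

For the converse, one decoration suffices. For each prefix occurrence in $P$, with channel $x$ and object $y$, choose a fresh free name $w$ and add the *marker*
$$M=\bar w\langle x\rangle.\bar w\langle y\rangle.\mathbf 0 .$$
Let $\gamma$ be a braiding witnessing Definition 6 in this decoration.

In the target for $C$, the marker of a prefix $p$ of $T$ is present and unguarded exactly when $p\in\mathsf{pre}(C)$. It then displays $m_C(p)$. No other unguarded prefixes use marker channels, since those channels are never sent.

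The prefix $p$ is determined by its marker's channel together with the sequence of left and right turns at forks on the path to the marker. Indeed, the channel identifies the occurrence in $P$, and the paths to different copies of one occurrence diverge at a replication. Transitions do not change this sequence of turns. Braidings preserve both the sequence and the channel. Therefore
$$\mathsf{pre}(C)=\mathsf{pre}(D)\qquad\text{and}\qquad m_D=\gamma\circ m_C .$$

For a message $\mu$, let $I_\mu$ and $O_\mu$ be the inputs and outputs with $m_C$-value $\mu$. As $\gamma$ is injective, these are exactly the inputs and outputs with $m_D$-value $\gamma\mu$. Each of $C,D$ thus induces a partial matching between $I_\mu$ and $O_\mu$, whose unmatched prefixes are its visible events.

Since $\gamma$ matches visible actions, the two matchings leave equally many inputs unmatched, and so have equal size. Permutations of $I_\mu$ and $O_\mu$ therefore carry the first matching to the second. Together, over all $\mu$, these permutations form the required exchange. ∎

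In particular, if no two inputs and no two outputs of $\mathbf t$ carry the same message, then the traces uniformly cofinal with $\mathbf t$ are exactly those causally equivalent to it.

### 5.3 Classification of diamonds

A *diamond* on coinitial transitions $t,t'$ consists of traces $t\cdot u$ and $t'\cdot u'$ of length two, with a braiding between their targets. The braiding must map the action of $t$ to that of $u'$, and the action of $u$ to that of $t'$. The next theorem allows $u,u'$ to be chosen separately in each decoration.

**Theorem 6 (Uniform diamonds).** *Distinct coinitial transitions $t,t'$ have a diamond in every decoration if and only if either $t\smile t'$, or they are, in some order, the first steps of two runs of one of the following forms, where $o$ and $o'$ have the same message in the first run.*

| | First run | Second run |
|---|---|---|
| Shared input | $\{i,o\}\ \{i',o'\}$ | $\{i,o'\}\ \{i',o\}$ |
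| Shared output | $\{i,o\}\ \{i',o'\}$ | $\{i',o\}\ \{i,o'\}$ |
| Visible output | $\{i,o\}\ \{o'\}$ | $\{o\}\ \{i,o'\}$ |

*Proof.* Concurrent transitions remain concurrent in every decoration, and Theorem 1 supplies a diamond. In each row of the table, swapping $o$ and $o'$ is an exchange from the first configuration to the second. Theorem 5 supplies a braiding, and it matches the actions as required.

Conversely, take a diamond in the decoration by markers, with runs $e\,f$ and $e'f'$. No marker can synchronise, because no input listens on a marker channel. Nor can $f$ or $f'$ be a visible marker output. Its action would have to match that of $t'$ or $t$, which uses no marker channel, and braidings fix these channels. So both runs are runs of $P$.

The proof of Theorem 5 gives an exchange from $C=\{e,f\}$ to $D=\{e',f'\}$. In particular $e\cup f=e'\cup f'$, with both unions disjoint, and the members of each event of $D$ have the same $m_C$-value. Also $f$ has the same kind as $e'$ (input, output or synchronisation), and $f'$ has the same kind as $e$.

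If $e\cap e'=\varnothing$, then $e'\subseteq f$, and hence $e'=f$. So $e,e'$ are compatible and $t\smile t'$.

Otherwise the distinct events $e,e'$ overlap, and we may assume $e=\{i,o\}$. Then $e'$ is $\{i,o'\}$, $\{i',o\}$, $\{o\}$ or $\{i\}$. The constraints on unions and kinds turn the first three possibilities into the three rows of the table. In each, $\{i,o'\}\in D$ gives $m_C(o')=m_C(i)=m_C(o)$.

The last possibility gives runs $\{i,o\}\,\{i'\}$ and $\{i\}\,\{i',o\}$, with $m_C(i')=m_C(o)$. This says that $o$ sends the name bound by $i'$. But $o$ is unguarded in $P$, so its object is in $\Gamma$ or is restricted, a contradiction. ∎

In each row the first steps share a prefix, so they are not concurrent. All three rows occur in
$$x(z).\mathbf 0\mid x(z).\mathbf 0\mid\bar x\langle y\rangle.\mathbf 0\mid\bar x\langle y\rangle.\mathbf 0 .$$
Thus $\smile$ is incomplete for diamonds that are uniform in the continuations. The last two examples show that neither characterisation of traces can be simplified in the obvious way.

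**Example 2 (Slices must distinguish copies).** In $!x(z).Q\mid{!\bar x\langle y\rangle.R}$, take the first two copies of each prefix. The first row of the table gives two uniformly cofinal traces that are not causally equivalent. Suppose slices could only replace subterms of the written process, without unfolding. Such a slice either keeps both prefixes, in which case the replays are cofinal, or makes both replays empty. Theorem 4 would therefore fail. ■

**Example 3 (Diamonds do not generate uniform cofinality).** For $k\ge1$, let $S=a(z).(b(z).)^k\,\mathbf 0$, where the exponent denotes repetition, and consider
$$\nu a\,\nu b\,\big(S\mid S\mid \bar a\langle c\rangle.(\bar b\langle c\rangle.)^k\,\bar a\langle c\rangle.(\bar b\langle c\rangle.)^k\,\mathbf 0\big).$$
There are exactly two traces of length $2k+2$, according to which copy of $S$ is served first. Swapping corresponding prefixes of the two copies is an exchange, so the traces are uniformly cofinal.

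They differ in both their first and their last event. Rewriting a proper segment and transporting the remainder preserves one of those events, so it cannot turn one trace into the other. Hence uniform cofinality is not generated by equations of any bounded length. ■

## 6 Related work

The calculus without tests, the concurrency relation, residuals, braidings and causal equivalence are those of Perera and Cheney [2017]. They build on Lévy [1980] and on the proved transitions of Boudol and Castellani [1989]. Identifying events by positions in the syntax also comes from that tradition. For CCS, Boudol and Castellani [1994] relate permutation equivalence to event structures. Theorem 2 is an analogue for Perera and Cheney's relation, and its final sorting argument is standard.

Crafa et al. [2012] give a compositional event structure semantics of the π-calculus and explain why parallel extrusion resists stable models. Our condition on public channels expresses their disjunctive treatment of extrusion. Cristescu et al. [2015] use rigid families. Hildebrandt et al. [2017] and Aubert et al. [2022] obtain stable operational semantics by adding extruder histories and located aliases respectively. These works construct models of concurrency. Theorems 4–6 instead determine which identifications of traces the ordinary transition system supports.

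The closest converses we know concern reversible calculi. Danos and Krivine [2004] and Cristescu et al. [2013] characterise causal equivalence by cofinality of states equipped with memories. Aubert et al. [2026] show that a pre-reversible transition system determines its independence relation on coinitial transitions, as well as its events, causality and conflict. These results rely on reversibility. We know of no earlier counterpart of Theorems 4–6 for the π-calculus without memories.

The idea of replaying a trace in a slice comes from Perera et al. [2016], who prove that causally equivalent traces induce the same slicing Galois connection up to isomorphism. Their result is the precedent for the implication from (1) to (2) in Theorem 4. Our slices may also unfold replications, and our replay drops blocked steps instead of propagating holes. The converse implications are our contribution. Exchanges resemble the swapping of indistinguishable tokens in Petri net processes [Best and Devillers 1987].

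The contractibility statement in Theorem 3 uses only monotonicity of enabling, and we claim no novelty for its combinatorial method. Discrete Morse arguments for directed paths appear in Ziemiański [2017], and Belton et al. [2019] give local criteria for contractibility of directed path spaces.

## 7 Conclusions and future work

Perera and Cheney's causal equivalence is exactly cofinality that survives slicing, so their concurrency relation is complete as well as sound in this sense. When only decoration is allowed, the additional identifications are precisely the exchanges of identical messages. The diamond lemma extends to all dimensions, and the braiding between equivalent traces does not depend on how their equivalence is derived.

### 7.1 Future work

We have treated the late, monadic semantics without a rule for structural congruence. Such a rule would allow several derivations for one redex, so Lemma 1 would need a suitable quotient. A mechanisation could begin with Lemmas 1 and 2, which contain the analysis of binder movement on which the other results depend.
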